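# Symmetrizable operators without hyperinvariant subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a positive injective operator on a Hilbert space $\mathcal H$. A bounded operator $T$ with $AT=T^*A$ becomes selfadjoint when $\mathcal H$ is completed in the scalar product $\langle A\xi,\eta\rangle$. We show that its spectral decomposition may leave no trace in $\mathcal H$: such a $T$ can be nonscalar, have spectrum $[-2,2]$, and have no nontrivial hyperinvariant subspace. For compact $A$ whose eigenvalues satisfy $\inf_k\alpha_{2k}/\alpha_k>0$, such a $T$ exists if and only if $A$ is not of trace class. On a Sobolev space $H^s$, $s>0$, in dimension $d$, all nonscalar $L^2$-symmetric operators therefore have nontrivial hyperinvariant subspaces exactly when $s>d/2$. Using parallel sums, we also determine the cyclic operators whose infinite ampliation has a quasiaffine transform with transitive commutant.

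## 1. Introduction

Let $\mathcal H$ be a separable complex Hilbert space and let $A\in L(\mathcal H)$ be positive. An operator $T\in L(\mathcal H)$ is *$A$-selfadjoint* if $AT=T^*A$. For injective $A$ these are the symmetrizable operators of Lax [La] and the quasi-hermitian operators of Dieudonné [Di]. Corach, Maestripieri and Stojanoff [CMS] characterized the closed subspaces which are ranges of $A$-selfadjoint projections, and related them to Schur complements.

Here we ask whether a general $A$-selfadjoint operator has a spectral theory in $\mathcal H$. There is always a selfadjoint operator $N$ such that
$$A^{1/2}T=NA^{1/2}.$$
If $A$ is invertible, the spectral projections of $N$ give $A$-selfadjoint projections which decompose $T$. In general, the least one can ask of a spectral theory is one nontrivial *hyperinvariant* subspace, that is, a closed subspace invariant under every operator commuting with $T$.

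Several results point to a positive answer.

- A nonscalar operator intertwined with a normal operator by quasiaffinities in both directions has a nontrivial hyperinvariant subspace [Ho].
- Sufficient conditions for operators intertwined with unitaries are given in [Ga]. It was recently shown that one direction suffices for nonscalar contractions [HC].
- On a real Hilbert space of dimension greater than one, every symmetrizable operator has a nontrivial invariant subspace, by the theorem of Atzmon and Godefroy on moment sequences [AG].

For arbitrary operators, the hyperinvariant subspace problem was solved in the negative by OpenAI [OA], with a simpler proof by Müller and Tomilov [MT]. The invariant subspace problem was then solved in the negative by Claude (Anthropic); see Badea [Ba]. The operators of [OA], [MT] and [Ba, Theorem A] are quasinilpotent, and a nonzero quasinilpotent operator is never symmetrizable (Theorem 2.2). We know of no earlier symmetrizable example.

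Our main result is the following (Theorem 6.5).

> *Let $A$ be compact, positive and injective, with eigenvalues $\alpha_1\ge\alpha_2\ge\cdots$ such that $\inf_k \alpha_{2k}/\alpha_k>0$. Every nonscalar $A$-selfadjoint operator has a nontrivial hyperinvariant subspace if and only if $\sum_k\alpha_k<\infty$.*

The sufficiency of the trace condition is classical. The necessity is the new part.

The paper is arranged as follows.

Section 2 contains notation and known results.

Section 3 gives a general method for producing transitive commutants. We start from two spaces, one compactly contained in the other, such that each nonzero vector of the small space is cyclic in the large one. We then take a direct integral of randomly chosen intermediate spaces (Theorem 3.4). The use of a direct integral over the dyadic space, with intertwiners between fibres and ergodicity, comes from [OA]. The argument there rests on Domar's description [Dom] of all invariant subspaces of certain quasinilpotent shifts. Here we need no description of the invariant subspaces of the fibres. It is replaced by a compactness lemma, whose role is comparable to that of the coupling condition (T2) in [Ba].

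In Section 4 we combine this method with parallel sums. For a nonscalar cyclic operator $S$, we show that $S\oplus S\oplus\cdots$ has a quasiaffine transform without nontrivial hyperinvariant subspaces if and only if $S^*$ has no eigenvalues (Theorem 4.2). This applies to every normal operator of uniform infinite multiplicity without eigenvalues.

Section 5 treats trace class $A$, and Section 6 proves the main theorem.

Section 7 gives the consequences for Sobolev spaces, operator ideals and noncompact $A$, and states what remains open. In particular, our examples do have invariant subspaces. We do not decide whether a symmetrizable operator on a complex Hilbert space can have none.

## 2. Preliminaries

Hilbert spaces are complex and separable, and $R(C)$ denotes the range of $C$. We write $S^{(\infty)}=S\oplus S\oplus\cdots$. An operator $T$ is a *quasiaffine transform* of $S$ if $XT=SX$ for some injective $X$ with dense range. The eigenvalues of a compact positive operator $C$, in decreasing order, are $s_1(C),s_2(C),\dots$.

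**Theorem 2.1** (Douglas [Do]). *If $BB^*\le CC^*$, then $B=CD$ for some contraction $D$. In particular, $R(B)=R((BB^*)^{1/2})$.*

**Theorem 2.2** (Krein, Lax, Dieudonné; see [La], [Di]). *If $A\ge0$ and $AT=T^*A$, then $\|A^{1/2}T\xi\|\le r(T)\|A^{1/2}\xi\|$ for all $\xi$, where $r(T)$ is the spectral radius. Hence $A^{1/2}T=NA^{1/2}$ for a bounded selfadjoint operator $N$.*

**Theorem 2.3** (Denjoy–Carleman; see [Ru, Chapter 19]). *Let $f$ be a smooth periodic function with $\|f^{(m)}\|_\infty\le (Km\log m)^m$ for some $K$ and all $m\ge2$. If $f$ and all its derivatives vanish at one point, then $f=0$.*

**Remark 2.4.** Positive operators $A$ and $A'$ are *congruent* if $A=V^*A'V$ with $V$ invertible. In this case $T\mapsto V^{-1}TV$ maps the $A'$-selfadjoint operators onto the $A$-selfadjoint ones.

Two compact injective positive operators are congruent if $s_k(A')/s_k(A)$ is bounded above and away from zero. Indeed, let $V$ send the $k$-th vector of an orthonormal eigenbasis of $A$ to $(s_k(A)/s_k(A'))^{1/2}$ times the corresponding vector for $A'$.

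For a sequence $w=(w_k)_{k\ge1}$ of positive numbers, $\ell^2(w)$ is the space of sequences with
$$\|\xi\|_w^2=\sum_kw_k|\xi_k|^2<\infty .$$
Its dual is identified with $\ell^2(1/w)$ through the pairing $(\xi,\eta)=\sum_k\xi_k\overline{\eta_k}$, which does not depend on $w$. Products and functions of weights are taken termwise.

An infinite matrix $S=(s_{jk})$ *acts* on $\ell^2(w)$ if it is the matrix of a bounded operator there. Then $(S\xi)_j=\sum_ks_{jk}\xi_k$. Thus the sequences $S^j\xi$ are the same in any two such spaces containing $\xi$.

Finally, $\Omega=\{0,1\}^{\mathbb N}$ carries the uniform product probability $d\omega$, and $\sigma_n:\Omega\to\Omega$ changes the $n$-th coordinate. For a finite set $I\subseteq\mathbb N$, the Walsh function $\chi_I$ is $\prod_{n\in I}(-1)^{\omega_n}$. An integrable function orthogonal to all the $\chi_I$ vanishes almost everywhere.

## 3. Random weighted spaces, generic properties

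Throughout this section $v$ is a weight, $S$ is a matrix acting on $\ell^2(v)$, and $1\le\lambda_1\le\lambda_2\le\cdots$ tends to infinity. We assume that
$$\text{every nonzero }\xi\in\ell^2(v\lambda)\text{ is cyclic for }S\text{ in }\ell^2(v).\tag{1}$$

**Lemma 3.1.** *For every $M\ge1$ there are $\varepsilon>0$ and $d\in\mathbb N$ such that*
$$\max_{0\le j\le d}|(S^j\xi,\eta)|\ge\varepsilon$$
*whenever*
$$\|\xi\|_{v\lambda}\le M,\quad \|\eta\|_{1/v}\le M,\quad \max_{k\le M}|\xi_k|\ge\frac1M,\quad \max_{k\le M}|\eta_k|\ge\frac1M .$$

*Proof.* Otherwise there are pairs $\xi^{(d)},\eta^{(d)}$ satisfying the four conditions, with $|(S^j\xi^{(d)},\eta^{(d)})|<1/d$ for $j\le d$. The inclusion $\ell^2(v\lambda)\subseteq\ell^2(v)$ is compact. So, along a subsequence, $\xi^{(d)}\to\xi$ in the norm of $\ell^2(v)$ and $\eta^{(d)}\to\eta$ weakly in $\ell^2(1/v)$.

Both limits are nonzero, and $\xi\in\ell^2(v\lambda)$ by Fatou's lemma. Moreover $(S^j\xi,\eta)=0$ for every $j$. This contradicts (1). ∎

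Fix $C\ge1$. We choose numbers $1=a_1<b_1<a_2<b_2<\cdots$ by induction. Given $a_n$, let $\varepsilon_n,d_n$ be provided by Lemma 3.1 for $M_n=n(2^na_n)^{1/2}$. Take $b_n$ so large that
$$b_n\ge 2a_n,\qquad b_n\ge\lambda_n,\qquad 2n^2C^{d_n}(a_n/b_n)^{1/2}<\varepsilon_n,\tag{2}$$
and put $a_{n+1}=2b_n$. For $t\ge1$ and $\omega\in\Omega$ define
$$r_n(t)=\min\Big\{\max\Big\{\frac t{a_n},1\Big\},\frac{b_n}{a_n}\Big\},\qquad \varphi_\omega(t)=\prod_{n\ge1}r_n(t)^{\omega_n}.$$
For each $t$, only finitely many factors differ from $1$. The function $\varphi_\omega$ is proportional to $t$ on those intervals $[a_n,b_n]$ with $\omega_n=1$, and is locally constant elsewhere. Hence
$$\varphi_\omega(1)=1,\qquad 1\le\frac{\varphi_\omega(t)}{\varphi_\omega(s)}\le\frac ts\quad(1\le s\le t).\tag{3}$$

**Definition 3.2.** A sequence $c=(c_k)$ is *admissible* if

1. $2^{-n}\le c_k\le1$ whenever $\lambda_k\le b_n$;
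2. for every $\omega$, the matrix $S$ acts with norm at most $C$ on $\ell^2(w^\omega)$, where
$$w^\omega_k=v_k\,c_k\,\varphi_\omega(\lambda_k).$$

Fix an admissible sequence. The next lemma is the main step. It compares two weights whose indices differ in one coordinate.

**Lemma 3.3.** *Let $\omega_n=0$, and put $w=w^\omega$ and $w'=w^{\sigma_n\omega}$. Suppose that*
$$\|\xi\|_{w'}\le n,\quad\|\eta\|_{1/w}\le n,\quad\max_{k\le n}|\xi_k|\ge\frac1n,\quad\max_{k\le n}|\eta_k|\ge\frac1n .$$
*Then $(S^j\xi,\eta)\ne0$ for some $j\le d_n$.*

*Proof.* Note that $w'=w\,r_n(\lambda)\ge w$. Let $\Pi$ be the truncation to the finite set $\{k:\lambda_k\le b_n\}$, which contains $1,\dots,n$.

For $k$ in this set, (3) gives
$$\varphi_\omega(\lambda_k)\le\varphi_\omega(b_n)=\varphi_\omega(a_n)\le a_n,$$
and also $r_n(\lambda_k)\ge\lambda_k/a_n$. Therefore
$$w_k\le a_nv_k,\qquad w'_k\ge 2^{-n}a_n^{-1}v_k\lambda_k .$$
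It follows that $\|\Pi\xi\|_{v\lambda}\le M_n$ and $\|\Pi\eta\|_{1/v}\le M_n$. Since $M_n\ge n$, Lemma 3.1 gives $j\le d_n$ with
$$|(S^j\Pi\xi,\Pi\eta)|\ge\varepsilon_n .$$

For all the other indices $k$ we have $w_k'=(b_n/a_n)w_k$, whatever the remaining coordinates of $\omega$ are. Thus
$$\|(1-\Pi)\zeta\|_w\le(a_n/b_n)^{1/2}\|\zeta\|_{w'},\qquad\zeta\in\ell^2(w').$$
Now write
$$(S^j\xi,\eta)-(S^j\Pi\xi,\Pi\eta)=((1-\Pi)S^j\xi,\eta)+(S^j(1-\Pi)\xi,\Pi\eta).$$
Each term on the right has modulus at most $n^2C^{d_n}(a_n/b_n)^{1/2}$. For the first term we use the bound for $S$ on $\ell^2(w')$, and for the second the bound on $\ell^2(w)$. By (2), the sum has modulus less than $\varepsilon_n$. ∎

Let $\mathcal K$ be the Hilbert space of sequences $x=(x_k)$ of measurable functions on $\Omega$ such that
$$\|x\|^2=\int_\Omega\|x(\omega)\|_{w^\omega}^2\,d\omega<\infty .$$
For fixed $k$, the function $\omega\mapsto w_k^\omega$ takes finitely many values. So each $x_k$ lies in $L^2(\Omega)$, and $\mathcal K$ contains all finitely supported sequences of $L^2$ functions. Define
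$$(Tx)(\omega)=Sx(\omega),\qquad (F_nx)(\omega)=x(\sigma_n\omega),\qquad (D_nx)(\omega)=(-1)^{\omega_n}x(\omega).\tag{4}$$
Then $\|T\|\le C$, $\|F_n\|\le(b_n/a_n)^{1/2}$ and $\|D_n\|=1$. All the $F_n$ and $D_n$ commute with $T$.

**Theorem 3.4.** *The only closed subspaces of $\mathcal K$ invariant under $T$ and all the $F_n,D_n$ are $\{0\}$ and $\mathcal K$. In particular, $T$ has no nontrivial hyperinvariant subspace.*

*Proof.* Suppose that $\mathcal M$ is a nontrivial subspace of this kind. Take $0\ne x\in\mathcal M$ and a nonzero functional vanishing on $\mathcal M$. The functional has the form
$$z\mapsto\int_\Omega(z(\omega),y(\omega))\,d\omega,\qquad 0<\int_\Omega\|y(\omega)\|^2_{1/w^\omega}\,d\omega<\infty .$$

Consider the union of the images of $\{\omega:x(\omega)\ne0\}$ under all finite products of the $\sigma_n$. It is a tail event of positive measure, so it has measure one. After applying finitely many $F_n$ to $x$, we may therefore assume that $x(\omega)$ and $y(\omega)$ are both nonzero on a set of positive measure. Then, for some $m$, the set $G$ of points satisfying
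$$\|x(\omega)\|_{w^\omega}\le m,\quad\|y(\omega)\|_{1/w^\omega}\le m,\quad\max_{k\le m}|x_k(\omega)|\ge\frac1m,\quad\max_{k\le m}|y_k(\omega)|\ge\frac1m$$
has positive measure.

Approximating $G$ by sets which depend on finitely many coordinates, we see that the measure of $G\cap\sigma_nG$ tends to that of $G$. Fix $n\ge m$ for which it is positive. Since $G\cap\sigma_nG$ is invariant under $\sigma_n$, its subset $G_0$ on which $\omega_n=0$ also has positive measure.

For every finite $I$ and every $j\ge0$, the vector $\big(\prod_{i\in I}D_i\big)T^jF_nx$ belongs to $\mathcal M$. Hence the integrable function
$$\omega\mapsto(S^jx(\sigma_n\omega),y(\omega))$$
is orthogonal to all Walsh functions, and vanishes almost everywhere. So there is $\omega\in G_0$ at which it vanishes for all $j$. But $\xi=x(\sigma_n\omega)$ and $\eta=y(\omega)$ satisfy the hypotheses of Lemma 3.3, a contradiction. ∎

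## 4. Parallel sums and quasiaffine transforms

To apply Theorem 3.4 we need a bound for $S$ which does not depend on the numbers $a_n,b_n$. We obtain it from the parallel sum
$$t:s=\frac{ts}{t+s},$$
which is the Schur complement of $t+s$ in $\begin{pmatrix}t+s&t\\ t&t\end{pmatrix}$; see [AT]. The next lemma is a special case of the interpolation theorems of Foiaş–Lions [FL] and Peetre [Pe]. We include its short proof.

**Lemma 4.1.** *Suppose that $S$ acts as a contraction on $\ell^2$ and on $\ell^2(\lambda)$. Let $a_1=1$, $b_n\ge2a_n$ and $a_{n+1}=2b_n$. Then $S$ acts on every $\ell^2(\varphi_\omega(\lambda))$ with norm at most $\sqrt{10}$.*

*Proof.* For $s>0$ and $\xi\in\ell^2$,
$$\sum_k(\lambda_k:s)|\xi_k|^2=\min\{\|\xi'\|_\lambda^2+s\|\xi''\|^2:\ \xi=\xi'+\xi''\}.$$
So $S$ is a contraction for the weight $\lambda:s$. Write $\varphi=\varphi_\omega$. By summation, $S$ is a contraction for the weight $\psi(\lambda)$, where
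$$\psi(t)=1+\sum_n\omega_n\frac{\varphi(b_n)}{b_n}\,(t:b_n).$$
It is enough to show that $\varphi/2\le\psi\le5\varphi$.

If $\omega_n=1$, then $\varphi(b_n)\ge2\varphi(b_m)$ for $m<n$. Since $t:b_n\le b_n$, the terms with $b_n\le t$ add up to at most $2\varphi(t)$. By (3),
$$\frac{\varphi(b_{n+1})}{b_{n+1}}\le\frac{\varphi(a_{n+1})}{a_{n+1}}=\frac{\varphi(b_n)}{2b_n}.$$
Since $t:b_n\le t$, and $\varphi(b_n)/b_n\le\varphi(t)/t$ when $b_n>t$, the remaining terms also add up to at most $2\varphi(t)$. Thus $\psi\le5\varphi$.

The lower bound is clear if $\varphi(t)=1$. Otherwise let $n$ be the largest index with $\omega_n=1$ and $a_n<t$. Then
$$\varphi(t)=\frac{\varphi(b_n)}{b_n}\min\{t,b_n\}\le2\,\frac{\varphi(b_n)}{b_n}\,(t:b_n)\le 2\psi(t).\qquad∎$$

**Theorem 4.2.** *Let $S$ be a nonscalar cyclic operator on a Hilbert space $\mathcal E$. The following conditions are equivalent:*

1. *$S^*$ has no eigenvalues.*
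2. *Some quasiaffine transform of $S^{(\infty)}$ has no nontrivial hyperinvariant subspace.*

*Proof.* **2 → 1:** Let $XT=S^{(\infty)}X$, with $X$ injective and of dense range. Then $T$ is nonscalar. If $S^*$ has an eigenvalue $\bar z$, so does $T^*$, because $X^*$ is injective. In that case $\overline{R(T-z)}$ is a nontrivial hyperinvariant subspace.

**1 → 2:** The space $\mathcal E$ is infinite dimensional, and we may assume that $\|S\|\le1/2$. Let $e$ be a cyclic vector, and define
$$\Gamma:H^2(\mathbb D)\to\mathcal E,\qquad\Gamma f=f(S)e .$$
This operator is Hilbert–Schmidt and has dense range. We scale $e$ so that $\|\Gamma\|\le1$.

Use an eigenbasis of $\Gamma\Gamma^*$ to identify $\mathcal E$ with $\ell^2$, and put $\lambda_k=1/s_k(\Gamma\Gamma^*)$. By Theorem 2.1, $R(\Gamma)=\ell^2(\lambda)$. If $M_z$ is the shift on $H^2$, then
$$S\Gamma\Gamma^*S^*=\Gamma M_zM_z^*\Gamma^*\le\Gamma\Gamma^*.$$
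Again by Theorem 2.1, $S$ is a contraction on $\ell^2(\lambda)$.

We check (1), with $v=1$. A nonzero $f\in H^2$ factors as $f=qu$, where $q$ is a polynomial and $u$ is holomorphic in $\mathbb D$ without zeros in $|z|\le1/2$. The operator $u(S)$ is invertible, and $q(S)$ has dense range by condition 1. So $f(S)$ has dense range and commutes with $S$. Hence $f(S)e$ is cyclic.

Apply Section 3 with $C=\sqrt{10}$. By Lemma 4.1 the sequence $c_k=1$ is admissible, so the operator $T$ of (4) has no nontrivial hyperinvariant subspace. Since $w^\omega\ge1$, the inclusion $\mathcal K\to L^2(\Omega;\ell^2)$ is an injective contraction. It has dense range and intertwines $T$ with $1\otimes S$, which is unitarily equivalent to $S^{(\infty)}$. ∎

**Corollary 4.3.** *Let $N$ be a nonscalar normal operator of uniform infinite multiplicity. Every quasiaffine transform of $N$ has a nontrivial hyperinvariant subspace if and only if $N$ has an eigenvalue.*

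*Proof.* We have $N\cong S^{(\infty)}$, where $S$ is multiplication by $z$ on some $L^2(\mu)$. Such an operator is cyclic by a theorem of Bram [Br]. ∎

If $N$ is selfadjoint and $XT=NX$, then $T$ is $X^*X$-selfadjoint. So Corollary 4.3 already gives nonscalar symmetrizable operators without nontrivial hyperinvariant subspaces. In the next two sections the operator $A$ is prescribed.

## 5. $A$-selfadjoint operators: the trace class case

The positive result is a form of the classical expansion in generalized eigenvectors; see [Be].

**Proposition 5.1.** *Let $XT=NX$, where $N$ is normal and $X\ne0$ is a Hilbert–Schmidt operator. Then $T^*$ has an eigenvalue. If $T$ is nonscalar, it has a nontrivial hyperinvariant subspace.*

*Proof.* Let $E$ be the spectral measure of $N$. Put $M(\Delta)=X^*E(\Delta)X$ and $\mu(\Delta)=\operatorname{tr}M(\Delta)$. The measure $\mu$ is finite and nonzero.

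Fix an orthonormal basis $(e_i)$. The measures $\langle M(\cdot)e_j,e_i\rangle$ are absolutely continuous with respect to $\mu$. For $\mu$-almost every $z$, their densities form a positive semidefinite matrix of trace one. This matrix defines a positive operator $\Phi(z)$ of trace one, and by continuity
$$\langle M(\Delta)\xi,\eta\rangle=\int_\Delta\langle\Phi(z)\xi,\eta\rangle\,d\mu(z)\qquad\text{for all }\xi,\eta .$$

From $M(\Delta)T=X^*E(\Delta)NX$ we get, for almost every $z$ and all $i,j$,
$$\langle\Phi(z)Te_j,e_i\rangle=z\langle\Phi(z)e_j,e_i\rangle .$$
For such a $z$ we have $\Phi(z)(T-z)=0$ and $\Phi(z)\neq0$. Thus $\overline{R(T-z)}$ is a proper hyperinvariant subspace. It is nonzero unless $T=z$. ∎

## 6. $A$-selfadjoint operators: the compact case

**Definition 6.1.** A compact injective positive operator $A$ on an infinite dimensional space is *regular* if its eigenvalues $\alpha_k=s_k(A)$ satisfy $\alpha_{2k}\ge\delta\alpha_k$ for some $\delta>0$ and all $k$.

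We may take $\delta=2^{-p}$ with $p\ge1$. By monotonicity and iteration,
$$\alpha_{k+1}\ge\delta\alpha_k,\qquad 1\le\frac{\alpha_k}{\alpha_l}\le\delta^{-1}\Big(\frac lk\Big)^p\quad(k\le l).\tag{5}$$

Until Theorem 6.5 we assume that $A$ is regular and that $\sum_k\alpha_k=\infty$. We shall apply Section 3 to
$$(S\xi)_k=\xi_{k-1}+\xi_{k+1}\quad(\xi_0=0),\qquad v_k=\frac1{\alpha_k},\qquad\lambda_k=\exp\frac{2k}{\log(k+2)} .$$
On $\ell^2$ the matrix $S$ is selfadjoint, with spectrum $[-2,2]$. It acts on $\ell^2(w)$ with norm at most $2\sqrt\rho$ whenever $\rho^{-1}\le w_{k+1}/w_k\le\rho$ for all $k$. In particular it acts on $\ell^2(v)$. Note also that
$$1\le\frac{\lambda_{k+1}}{\lambda_k}\le\exp\frac2{\log(k+2)}\le e^2.\tag{6}$$

**Lemma 6.2.** *These data satisfy condition (1).*

*Proof.* Let $0\ne\xi\in\ell^2(v\lambda)$ and $\eta\in\ell^2(\alpha)$, with $(S^j\xi,\eta)=0$ for all $j\ge 0$. We must show that $\eta=0$.

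Extend $\xi$ and $\eta$ to odd sequences on $\mathbb Z$. Then $|\xi_k|\le Ke^{-|k|/\log(|k|+2)}$ for some $K$, and $\eta$ has polynomial growth by (5). On odd sequences $S$ acts as $U+U^{-1}$, where $U$ is the bilateral shift. Since $U^m+U^{-m}$ is a polynomial in $U+U^{-1}$,
$$\sum_{k\in\mathbb Z}\xi_{k-m}\overline{\eta_k}+\sum_{k\in\mathbb Z}\xi_{k+m}\overline{\eta_k}=0,\qquad m\in\mathbb Z .$$
The substitution $k\mapsto-k$ shows that the two sums are equal, so both vanish.

Define a smooth function $f$ and a distribution $u$ on the circle by
$$f(\theta)=\sum_{k\in\mathbb Z}\xi_ke^{ik\theta},\qquad u(g)=\sum_{k\in\mathbb Z}\widehat g(k)\overline{\eta_k}.$$
We have shown that $u(e^{im\theta}f)=0$ for all $m$. That is, $fu=0$.

Next we estimate the derivatives of $f$. Let $m\ge2$, $k\geq1$ and $L=\log(k+2)$. Using $e^{-t}\le (j/t)^j$ with $j=m$ and with $j=2m$, we obtain
$$k^me^{-k/L}\le\min\{(mL)^m,\ (4m^2L^2/k)^m\}.$$
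Use the first bound for $k\le m^3$ and the second for $k>m^3$. This gives $\sup_kk^me^{-k/L}\le(K_1m\log m)^m$ with an absolute constant $K_1$. Applying this with $m+2$ in place of $m$ and summing against $k^{-2}$, we get
$$\|f^{(m)}\|_\infty\le(K_2m\log m)^m,\qquad m\ge 2.$$

By Theorem 2.3, $f$ has no zero of infinite order. So its zeros on the circle are finite in number, and $u$ has finite support.

Suppose that $u\ne0$. Let $\theta_0,\dots,\theta_r$ be the points of its support, and let $\nu_0,\dots,\nu_r$ be its orders at these points. Put
$$q(\theta)=(e^{i\theta}-e^{i\theta_0})^{\nu_0}\prod_{l=1}^r(e^{i\theta}-e^{i\theta_l})^{\nu_l+1}=\sum_{j=0}^Jq_je^{ij\theta}.$$
Then $qu$ is a nonzero multiple $\kappa$ of the point mass at $\theta_0$. Testing against $e^{ik\theta}$ gives
$$\sum_{j=0}^Jq_j\overline{\eta_{k+j}}=\kappa e^{ik\theta_0},\qquad k\ge1 .$$
By (5), the left side is a sequence in $\ell^2(\alpha)$. The right side is not, because $\sum\alpha_k=\infty$. Hence $u=0$, and so $\eta=0$. ∎

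Choose $a_n,b_n$ as in Section 3, with $C=2e\,\delta^{-1/2}$, and define
$$c_k=\int_\Omega\frac{d\omega}{\varphi_\omega(\lambda_k)}=\prod_{n\ge1}\frac{1+r_n(\lambda_k)^{-1}}2 .$$
This choice makes the weights $w^\omega_k=v_kc_k\varphi_\omega(\lambda_k)$ satisfy
$$\int_\Omega\frac{d\omega}{w_k^\omega}=\alpha_k .\tag{7}$$

**Lemma 6.3.** *The sequence $c$ is admissible, and the operator $T$ of (4) satisfies $\sigma(T)\subseteq[-2,2]$.*

*Proof.* Each factor of $c_k$ lies in $[1/2,1]$. If $\lambda_k\le b_n$, only the first $n$ factors can differ from $1$. This gives the first condition of Definition 3.2.

For $k\le l$, (3) implies $\lambda_k/\lambda_l\le c_l/c_k\le1$. Consequently
$$\frac{\lambda_k}{\lambda_l}\le\frac{w_l^\omega}{w_k^\omega}\le\frac{\alpha_k}{\alpha_l}\cdot\frac{\lambda_l}{\lambda_k}.\tag{8}$$
By (5) and (6), the ratios of consecutive weights lie between $\rho^{-1}$ and $\rho=e^2/\delta$. So $S$ has norm at most $2\sqrt\rho=C$ on each $\ell^2(w^\omega)$.

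Since $\lambda_{k+1}/\lambda_k\to1$, it also follows from (5) and (8) that for every $\varepsilon>0$ there is $K_\varepsilon$ such that
$$(w_k^\omega/w_l^\omega)^{1/2}\le K_\varepsilon e^{\varepsilon|k-l|}\qquad\text{for all }k,l,\omega .$$
Let $z\notin[-2,2]$, and write $z=\zeta+\zeta^{-1}$ with $0<|\zeta|<1$. The matrix with entries
$$\frac{\zeta^{|k-l|}-\zeta^{k+l}}{\zeta-\zeta^{-1}}$$
is a two-sided inverse of the matrix $S-z$. Take $\varepsilon$ with $|\zeta|e^\varepsilon<1$. By Schur's test, this inverse acts on all the spaces $\ell^2(w^\omega)$ with a common bound. Hence $T-z$ is invertible. ∎

**Proposition 6.4.** *There is a positive operator $A'$ on $\mathcal K$ with the following properties:*

1. *$A'$ is congruent to $A$.*
2. *$T$ is $A'$-selfadjoint and $\sigma(T)=[-2,2]$.*
3. *The operators $F_n$ and $D_n$ belong to the unital algebra generated by the $A'$-selfadjoint projections which commute with $T$.*

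*Proof.* For each finite $I\subseteq\mathbb N$ define
$$(X_Ix)_k=\int_\Omega x_k(\omega)\chi_I(\omega)\,d\omega .$$
The functional $x\mapsto(X_Ix)_k$ is represented by the vector whose only nonzero coordinate is the $k$-th, equal to $\chi_I/w_k^\omega$. These vectors are orthogonal for different $k$, and by (7) their squared norms are $\alpha_k$. So $X_I:\mathcal K\to\ell^2$ is bounded, and
$$X_IX_I^*=\operatorname{diag}(\alpha_k),\qquad X_IT=SX_I .$$

Put $\gamma_I=\prod_{n\in I}\delta^n$, with $\gamma_\emptyset=1$. Then
$$\sum_I\gamma_I\le\sum_I\gamma_I^{1/p}=\prod_{n\ge1}(1+2^{-n})<3 .$$
Define
$$X:\mathcal K\to\bigoplus_I\ell^2,\qquad Xx=(\gamma_IX_Ix)_I,\qquad A'=X^*X .$$
The operator $X$ is injective, because the Walsh coefficients determine each $x_k$. Its range contains all the standard basis vectors, and so is dense. Also $XT=S^{(\infty)}X$.

**1.** Since $A'\ge X_\emptyset^*X_\emptyset$, the min–max principle will give $s_k(A')\ge\alpha_k$ once we know that $A'$ is compact. For the upper bound, the Cauchy–Schwarz inequality gives
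$$\Big\|\sum_I\gamma_IX_I^*\eta_I\Big\|^2\le3\sum_I\gamma_I\|X_I^*\eta_I\|^2 .$$
Thus $XX^*\le3\Delta$, where $\Delta$ is the diagonal operator with entries $\gamma_I\alpha_l$.

Suppose that $\gamma_I\alpha_l>\alpha_k/\delta$. Then $l<k$, and (5) yields $l<k\gamma_I^{1/p}$. So fewer than $3k$ entries of $\Delta$ exceed $\alpha_k/\delta$. Therefore $A'$ is compact, and
$$s_1(A')\le3\alpha_1,\qquad s_{3k}(A')\le3\alpha_k/\delta .$$
For $m\ge3$ take $k=\lfloor m/3\rfloor$, so that $3k\le m\le8k$. We conclude that
$$\alpha_m\le s_m(A')\le3\delta^{-4}\alpha_m,$$
and this also holds for $m=1,2$. Now apply Remark 2.4.

**2.** The operator $A'T=X^*S^{(\infty)}X$ is selfadjoint. Let $z$ be real and outside $\sigma(T)$. Then $(T-z)^{-1}$ is $A'$-selfadjoint, so Theorem 2.2 gives a constant $K$ with
$$\|Xx\|\le K\|X(T-z)x\|=K\|(S^{(\infty)}-z)Xx\|,\qquad x\in\mathcal K.$$
Since $X$ has dense range, $z\notin[-2,2]$. Together with Lemma 6.3, this shows that $\sigma(T)=[-2,2]$.

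**3.** We have $X_IF_n=-X_I$ if $n\in I$, and $X_IF_n=X_I$ otherwise. Hence $Q_n=(1+F_n)/2$ is an $A'$-selfadjoint projection. Moreover $X_ID_n=X_{I\triangle\{n\}}$. Put
$$G_n=D_n\big(\delta^{-n}Q_n+\delta^n(1-Q_n)\big).$$
Considering the cases $n\in I$ and $n\notin I$, we find that
$$\gamma_IX_IG_n=\gamma_{I\triangle\{n\}}X_{I\triangle\{n\}} .$$
So $XG_n=W_nX$, where $W_n$ is the selfadjoint unitary which exchanges the summands $I$ and $I\triangle\{n\}$. It follows that $G_n^2=1$ and that $(1+G_n)/2$ is an $A'$-selfadjoint projection. Both projections commute with $T$, and
$$F_n=2Q_n-1,\qquad D_n=G_n\big(\delta^nQ_n+\delta^{-n}(1-Q_n)\big).\qquad∎$$

**Theorem 6.5.** *Let $A\in L(\mathcal H)$ be regular. The following conditions are equivalent:*

1. *$A$ is of trace class.*
2. *The adjoint of every $A$-selfadjoint operator has an eigenvalue.*
3. *Every nonscalar $A$-selfadjoint operator has a nontrivial hyperinvariant subspace.*
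4. *Every nonscalar $A$-selfadjoint operator $T$ has a nontrivial closed invariant subspace which is also invariant under all the $A$-selfadjoint projections commuting with $T$.*
5. *Every nonscalar invertible $U$ with $U^*AU=A$ has a nontrivial hyperinvariant subspace.*

*If $A$ is not of trace class, conditions 2, 3 and 4 fail for a single operator with spectrum $[-2,2]$.*

*Proof.* **1 → 2:** Use Theorem 2.2 and Proposition 5.1, with $X=A^{1/2}$.

**2 → 3:** If $\bar z$ is an eigenvalue of $T^*$, take $\overline{R(T-z)}$.

**3 → 4:** This is clear.

**4 → 1:** Suppose that $\sum\alpha_k=\infty$. By Lemmas 6.2 and 6.3, Theorem 3.4 applies to the operator $T$ of (4). By Proposition 6.4, $T$ is $A'$-selfadjoint and has spectrum $[-2,2]$, so it is nonscalar. By item 3 of that proposition, it violates condition 4 for $A'$. Remark 2.4 transfers the example to $A$. This also proves the last assertion.

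**1 → 5:** The map $A^{1/2}\xi\mapsto A^{1/2}U\xi$ extends to a unitary operator, so Proposition 5.1 applies.

**5 → 1:** If $A$ is not of trace class, let $T$ be the $A$-selfadjoint operator just obtained, and put $U=e^{iT}$. Then $U^*AU=A$. Since $\sigma(T)\subseteq(-\pi,\pi)$, we have $T=-i\log U$. Thus $U$ is nonscalar and has the same commutant as $T$. ∎

## 7. The case of Sobolev spaces, and other consequences

Lax's theorem concerns operators which are bounded in a strong norm and symmetric in a weaker scalar product. For Sobolev spaces we obtain a complete answer.

**Corollary 7.1.** *Let $M$ be a compact Riemannian manifold without boundary, of dimension $d\ge1$, and let $s>0$. The following conditions are equivalent:*

1. *Every nonscalar bounded operator on $H^s(M)$ which is symmetric for the scalar product of $L^2(M)$ has a nontrivial hyperinvariant subspace in $H^s(M)$.*
2. *$s>d/2$.*

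*Proof.* The $L^2$ scalar product is represented on $H^s(M)$ by $A=(1-\Delta_M)^{-s}$. By Weyl's law, $s_k(A)$ is comparable to $k^{-2s/d}$. So $A$ is regular, and it is of trace class exactly when $s>d/2$. ∎

The trace class cannot be replaced by any larger normed ideal.

**Corollary 7.2.** *Let $\mathfrak J$ be a complete symmetrically normed ideal of compact operators which is not contained in the trace class. Then there are an injective positive $A\in\mathfrak J$ and a nonscalar $A$-selfadjoint operator without nontrivial hyperinvariant subspaces.*

*Proof.* Let $(t_k)$ be the singular values of an element of $\mathfrak J$ with $\sum t_k=\infty$. Put
$$\alpha_k=\max_{j\le k}t_j(j/k)^2 .$$
This sequence is nonincreasing, $\alpha_k\ge t_k$, and $\alpha_{2k}\ge\alpha_k/4$. Also
$$\alpha_k\le\sum_{m\ge0}4^{-m}\,t_{\lceil k/2^{m+1}\rceil}.$$
The diagonal operator with entries $t_{\lceil k/2^{m+1}\rceil}$ has $\mathfrak J$-norm at most $2^{m+1}\|\operatorname{diag}(t_k)\|_{\mathfrak J}$. So the series converges in $\mathfrak J$, and $A=\operatorname{diag}(\alpha_k)$ belongs to $\mathfrak J$. Apply Theorem 6.5. ∎

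**Corollary 7.3.** *Let $A$ be positive and injective. Suppose that, for some $0<q<1$, the spectral subspaces of $A$ for the intervals $(q^{j+1}\|A\|,\,q^j\|A\|]$, $j\ge0$, are all infinite dimensional. This holds, for example, if $\sigma(A)=[0,\|A\|]$. Then some nonscalar $A$-selfadjoint operator has no nontrivial hyperinvariant subspace.*

*Proof.* Replacing $q$ by a power, we may assume that $q\le1/2$. Let $A_0=\operatorname{diag}(1/k)$. By the spectral theorem, both $A$ and $A_0^{(\infty)}$ are congruent to $\bigoplus_{j\ge0}q^j1_{\ell^2}$.

Let $T_0$ be the $A_0$-selfadjoint operator given by Theorem 6.5. A hyperinvariant subspace of $T_0\otimes1$ is invariant under $1\otimes L(\ell^2)$, so it has the form $\mathcal M\otimes\ell^2$. Here $\mathcal M$ is hyperinvariant for $T_0$, and hence trivial. Now apply Remark 2.4. ∎

**Remark 7.4.**

1. All the matrices and weights of Section 6 are real. A real invariant subspace would give a complex one by complexification, so the counterexamples also exist on real Hilbert spaces. Thus "invariant" cannot be replaced by "hyperinvariant" in the theorem of Atzmon and Godefroy [AG], even for nonscalar symmetrizable operators.
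2. We do not know whether regularity can be dropped from Theorem 6.5.
3. The operators constructed here commute with many projections, so they have many invariant subspaces. Whether every symmetrizable operator on an infinite dimensional complex Hilbert space has a nontrivial invariant subspace is not settled here. Theorem 6.5 shows that no method which always produces hyperinvariant subspaces can prove it.
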